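\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Nerves and complete minors]{A conjecture on nerves and complete minors holds up to a polylogarithmic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

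\begin{abstract}
We study the $\ZZ_2$-space of disjoint pairs of intersections of a connected cover in a graph. Its index bounds the homology of the nerve, and we estimate this index for graphs with an excluded minor. It follows that the homological dimension of every $K_t$-minor-free graph is $O(t\log^6 t)$. This proves a conjecture of Holmsen, Kim and Lee for all graphs, up to a polylogarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $G$ be a finite graph. A \emph{connected cover} in $G$ is a finite family $\FF$ of induced subgraphs such that every nonempty intersection of members of $\FF$ is connected. Its \emph{nerve} $N(\FF)$ is the simplicial complex whose faces are the subfamilies with a common vertex. Holmsen, Kim and Lee \cite{HKL} defined the \emph{homological dimension} of $G$ as
\[
\gamma(G)=\max\{d:\widetilde H_d(N(\FF);\ZZ_2)\neq 0 \text{ for some connected cover }\FF\text{ in }G\}.
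\]

The invariant $\gamma$ is finite and minor-monotone, and $\gamma(K_n)=n-2$. Hence a $K_{d+2}$ minor forces $\gamma(G)\geq d$. The converse was proposed in 2017, see \cite[Section~1.2]{HKL}.

\begin{Conjecture}\label{conj}
Let $G$ be a graph and $d\geq 1$. If $\gamma(G)\geq d$, then $G$ has a $K_{d+2}$ minor.
\end{Conjecture}

In \cite{HKL} the conjecture was proved for $d\leq 3$, by means of Wagner's structure theorems, and for complete multipartite graphs. The clique-sum formula of that paper also bounds $\gamma(G)$ in terms of treewidth. Much earlier, Duchet and Meyniel \cite{DM} had bounded the Helly and Radon numbers of such families by the order of the largest complete minor. Fractional Helly theorems for connected covers and their higher-dimensional analogues appear in \cite{HKL} and \cite{GHP}. None of these results gives vanishing of the homology of the nerve for general $K_t$-minor-free graphs. For $t\geq 6$, we have not found in the literature any bound on $\gamma(G)$ that depends on $t$ alone.

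In this paper we show that
\[
\gamma(G)=O(t\log^6 t)
\]
for every $K_t$-minor-free graph $G$. Thus homology in dimension $d$ forces a complete minor of order $\Omega(d/\log^6 d)$. We do not obtain the exact value $d+2$, and in that form Conjecture~\ref{conj} remains open for $d\geq 4$.

In Section~\ref{secindex} we bound the homology of the nerve by the index of a poset of disjoint pairs. We also show that the pairs meeting a given small set of vertices have nearly linear index. Section~\ref{sectrans} supplies such small sets through a packing and covering theorem. In Section~\ref{secmain} we combine these tools with the polynomial form of the graph minor structure theorem \cite{GSW}. We then derive a colorful Helly theorem and a bound for the projective dimension of monomial ideals, and close with a question.

Throughout, homology and cohomology have coefficients in $\ZZ_2$ unless stated otherwise, logarithms are to base $2$, and all implied constants are absolute.

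\section{An upper bound for the homology of nerves}\label{secindex}

In this section we introduce the index of disjoint pairs and prove its two main properties.

We fix the following setting. Let $t\geq 5$, let $G$ be a connected $K_t$-minor-free graph with vertex set $V$, where $|V|\geq 2$, and let $\FF$ be a connected cover in $G$. We identify induced subgraphs with their vertex sets. A subset of $V$ is \emph{closed} if it is $V$ or an intersection of members of $\FF$. So nonempty closed sets are connected, and any family of them is a connected cover. We write $\cl(X)$ for the smallest closed set containing $X$. The realization of the order complex of a poset $\QQ$ is denoted by $\|\QQ\|$.

\begin{Definition}
Let $\DD$ be the set of pairs $p=(A,B)$ of disjoint nonempty closed sets, ordered by componentwise inclusion. The involution $p\mapsto p^*=(B,A)$ acts freely on $\|\DD\|$. For an invariant subposet $\QQ\subseteq\DD$, the \emph{index} $\ind\QQ$ is the least $k$ for which there is a continuous map $\varphi:\|\QQ\|\to\RR^k\setminus\{0\}$ that is \emph{odd}, i.e. $\varphi(z^*)=-\varphi(z)$. For $S\subseteq V$ we set
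\[
\DD(S)=\{(A,B)\in\DD:(A\cup B)\cap S\neq\emptyset\}.
\]
\end{Definition}

This index is the Krasnosel'skii genus, and the next lemma collects standard facts about it. A \emph{carrier} on $\QQ$ is an order-preserving map from $\QQ$ to the contractible subcomplexes of a finite regular cell complex.

\begin{Lemma}\label{basic}
Let $\QQ,\QQ_1,\QQ_2$ be invariant subposets of $\DD$.
\begin{enumerate}
\item[(a)] If $\QQ\subseteq\QQ_1\cup\QQ_2$, then $\ind\QQ\leq\ind\QQ_1+\ind\QQ_2$.
\item[(b)] If no $p$ lies in the same component of $\QQ$ as $p^*$, then $\ind\QQ\leq1$.
\item[(c)] If $C$ is a carrier on $\QQ$ in a complex embedded in $\RR^k$, and $C(p)\cap C(p^*)=\emptyset$ for all $p$, then $\ind\QQ\leq k$.
\item[(d)] If $C$ is a carrier on $\QQ$ in a complex $T$ of dimension at most $k$, and $C(p)=C(p^*)$ for all $p$, then
\[
\ind\QQ\leq(k+1)\max_{x\in V(T)}\ind\QQ_x,\quad\text{where }\QQ_x=\{p\in\QQ:x\in C(p)\}.
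\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\QQ'\subseteq\QQ$ be invariant, and let $\varphi$ be an odd nonvanishing map on $\|\QQ'\|$. For $z\in\|\QQ\|$, let $a(z)$ be its total barycentric weight on $\QQ'$, and let $z'$ be its normalized restriction to $\QQ'$. Put $\widetilde\varphi(z)=a(z)\varphi(z')$, and $\widetilde\varphi(z)=0$ if $a(z)=0$. This map is continuous and odd, and it is nonzero whenever the chain supporting $z$ meets $\QQ'$. Taking two such maps as coordinates proves (a). For (b), give opposite signs to components exchanged by the involution.

Given a carrier $C$, induction over skeleta produces a map $f$ on $\|\QQ\|$ that sends the simplex of each chain $\sigma$ into $C(\max\sigma)$, see \cite[Lemma~10.1]{B}. In (c), use $z\mapsto f(z)-f(z^*)$.

In (d), we construct $f$ one orbit of simplices at a time, so that $f(z^*)=f(z)$. For each cell $\omega$ of $T$ choose a vertex $x(\omega)$ of it, and let $b_\omega$ be the coordinate of its barycenter in the barycentric subdivision of $T$. Choose odd nonvanishing maps $\varphi_x$ on the spaces $\|\QQ_x\|$ with a common target of least dimension. For $0\leq j\leq k$ put
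\[
\psi_j(z)=\sum_{\dim\omega=j}b_\omega(f(z))\,\widetilde\varphi_{x(\omega)}(z).
\]
In each sum at most one coefficient is positive. If $b_\omega(f(z))>0$, then the top element of the chain supporting $z$ belongs to $\QQ_{x(\omega)}$. Hence the odd map $(\psi_0,\ldots,\psi_k)$ never vanishes.
\end{proof}

Our first theorem relates the index to the nerve. Its proof does not use the excluded minor.

\begin{Theorem}\label{nerve}
If $d\geq1$ and $\widetilde H_d(N(\FF))\neq0$, then $d\leq\ind\DD$.
\end{Theorem}

\begin{proof}
Let $P$ be the poset of nonempty intersections of nonempty subfamilies of $\FF$. Then $X=\|P\|$ is homotopy equivalent to $N(\FF)$, by the nerve theorem \cite[Theorem~10.6]{B}. Choose $0\neq u\in H^d(X)$, and suppose that $k=\ind\DD<d$.

Let $\ZZ_2$ act on $X\times X=\|P\times P\|$ by exchanging the factors. We use Borel equivariant cohomology, which is a module over $H^*(B\ZZ_2)=\ZZ_2[e]$. Split $P\times P$ into the poset $Z$ of intersecting pairs and the poset $D\subseteq\DD$ of disjoint pairs. The open sets
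\[
U_Z=(X\times X)\setminus\|D\|,\qquad U_D=(X\times X)\setminus\|Z\|
\]
cover $X\times X$. They retract equivariantly onto $\|Z\|$ and $\|D\|$, respectively. As $U_D$ maps equivariantly to $S^{k-1}$, we have $e^k=0$ on $U_D$.

The order-preserving map $(A,B)\mapsto A\cap B$ gives an invariant map $U_Z\to X$, which is the identity on the diagonal. The pullback of $e^ku$ under this map vanishes on $U_Z\cap U_D$. By the Mayer--Vietoris sequence, it extends to a class $y\in H^{d+k}_{\ZZ_2}(X\times X)$. The restriction of $y$ to the diagonal is $e^ku\in H^*(X)[e]$.

We now use the classical description of $H^*_{\ZZ_2}(X\times X)$, see \cite[Chapters~VII and~VIII]{SE} or \cite[Chapter~IV]{AM}. The class $y$ is the sum of a transfer and of classes $e^{d+k-2q}\mathcal P(v_q)$, where $v_q\in H^q(X)$, $2q\leq d+k$, and $\mathcal P$ is the external Steenrod square. On the diagonal, transfers vanish and $\mathcal P(v_q)$ restricts to $\sum_i e^{q-i}\Sq^iv_q$. Since $k<d$, we obtain
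\[
e^ku=\sum_{2q\leq d+k}\ \sum_{i=0}^q e^{d+k-q-i}\Sq^iv_q,
\]
with $q<d$ in every term. Some $v_q$ is nonzero. For the least such $q$, the right side has a nonzero component in $H^q(X)[e]$, while the left side does not. This is a contradiction.
\end{proof}

The next lemma is a form of the Radon bound of Duchet and Meyniel \cite{DM}.

\begin{Lemma}\label{radon}
For any vertices $a_1,\ldots,a_t,b_1,\ldots,b_t$ there are $i\neq k$ and $j\neq l$ with $\cl(a_i,b_j)\cap\cl(a_k,b_l)\neq\emptyset$.
\end{Lemma}

\begin{proof}
Assume the contrary, and put $Y_{ij}=\cl(a_i,b_j)$. The sets
\[
A_i=\bigcup_{j\neq j'}(Y_{ij}\cap Y_{ij'}),\qquad B_j=\bigcup_{i\neq i'}(Y_{ij}\cap Y_{i'j})
\]
are connected, being unions of connected sets through $a_i$ and $b_j$, respectively. By the assumption, $A_i$ misses $Y_{kl}$ for $k\neq i$, and $B_j$ misses $Y_{kl}$ for $l\neq j$. So these $2t$ sets are pairwise disjoint. Moreover, a vertex of $Y_{ij}\setminus(A_i\cup B_j)$ lies in no other $Y_{kl}$. Joining $A_i$ to $B_j$ by a shortest path in $Y_{ij}$ gives a $K_{t,t}$ minor, and hence a $K_t$ minor.
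\end{proof}

We can now estimate the index of the pairs that meet a prescribed set.

\begin{Theorem}\label{local}
For every $S\subseteq V$ we have $\ind\DD(S)=O(t\log^6(|S|+2))$.
\end{Theorem}

\begin{proof}
Assume $S\neq\emptyset$, and let $\ell=\lceil\log(|S|+1)\rceil$. Regard $(A,B)\in\DD(S)$ as a partial sign vector on $S$, equal to $1$ on $A\cap S$ and to $-1$ on $B\cap S$. A class $\HH$ of such vectors \emph{shatters} $S'\subseteq S$ if every element of $\{\pm1\}^{S'}$ is the restriction of a member of $\HH$. By Lemma~\ref{radon}, shattered sets have fewer than $2t$ elements. So their number $\sigma(\HH)$ is at most $2^{2t\ell}$.

First we extend all the partial vectors using few total ones, by the argument of Alon, Hanneke, Holzman and Moran \cite[Theorem~12]{AHHM}. Let $\HH_v^{\pm}$ consist of the members of $\HH$ with value $\pm1$ at $v$. A set shattered by either of these classes omits $v$, and if both shatter it, then $\HH$ shatters its union with $v$. Thus $\sigma(\HH)\geq\sigma(\HH_v^+)+\sigma(\HH_v^-)$.

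Given $p$, run through $S$ in a fixed order, starting with $\HH=\DD(S)$. At $v$, propose the sign whose subclass has the larger value of $\sigma$, taking $+$ in a tie. If $p$ has the opposite sign at $v$, write down that opposite sign and replace $\HH$ by the corresponding subclass. Otherwise write down the proposed sign. The resulting vector extends $p$ and is determined by the positions of the corrections. Each correction at least halves $\sigma$, so there are at most $2t\ell$ of them. Applying this to one element of each orbit, we get a symmetric set $\mathcal C\subseteq\{\pm1\}^S$ with $\log|\mathcal C|=O(t\ell^2)$, and extensions $c(p)\in\mathcal C$ with $c(p^*)=-c(p)$.

Extend $c$ affinely to $\|\DD(S)\|$. The vectors assigned to a chain agree at any vertex of $S$ covered by its least pair. Hence $c$ is an odd map into
\[
X=\{x\in\conv\mathcal C:\|x\|_\infty=1\}.
\]
Next we use Maurey's sampling argument \cite{Pi}. By Hoeffding's inequality and a union bound over $S$, each $x\in X$ is within $1/(10\ell)$, in the maximum norm, of an average of $O(\ell^3)$ elements of $\mathcal C$. So $X$ has a $1/(5\ell)$-net $\mathcal N\subseteq X$ with $\log|\mathcal N|=O(t\ell^5)$.

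For nonempty $J\subseteq S$ let
\[
f_J(x)=\max_{v\in J}x_v-\max_{v\in J}(-x_v),
\]
and let $f_\emptyset=0$. These functions are odd and $2$-Lipschitz. As in the isolation argument of \cite{VV}, we choose $J$ at a random density: pick $r$ uniformly in $\{1,\ldots,\ell+1\}$, and include each element independently with probability $2^{-r}$.

Fix $x\in X$, and put $\Lambda_j=\{v:|x_v|\geq1-j/(2\ell)\}$. Since $\Lambda_0\neq\emptyset$ and $|S|<2^\ell$, some $0\leq j<\ell$ satisfies $|\Lambda_{j+1}|\leq2|\Lambda_j|$. One of the values of $r$ has $1/4<2^{-r}|\Lambda_{j+1}|\leq1/2$. For this $r$, with probability at least $1/16$, the set $J\cap\Lambda_{j+1}$ consists of a single element, which lies in $\Lambda_j$. In that event $|f_J(x)|\geq1/(2\ell)$.

By a union bound, there are $k=O(t\ell^6)$ sets $J_1,\ldots,J_k$ such that every $x\in\mathcal N$ has $|f_{J_i}(x)|\geq1/(2\ell)$ for some $i$. As $2/(5\ell)<1/(2\ell)$, the odd map $(f_{J_1},\ldots,f_{J_k})$ has no zero on $X$.
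\end{proof}

\section{Small transversals for families of closed sets}\label{sectrans}

In this section we produce the sets $S$ to which Theorem~\ref{local} will be applied. Put
\[
s=t+\gamma(G)+1.
\]
Our bounds will be polynomial in $s$. The dependence on $\gamma(G)$ does no harm, since only $\log s$ enters the final inequality.

We start with a crossing estimate in the spirit of \cite{BLR, Ma}. The use of a twice subdivided graph follows \cite{KL}.

\begin{Lemma}\label{cross}
Let each point $a$ of a finite probability space be assigned a vertex $v(a)\in V$. For each pair $(a,b)$, let $Y(a,b)$ be a random connected set containing $v(a)$ and $v(b)$. If $a,b,c,d$ are independent, and the two sets are then chosen independently, then $Y(a,b)$ meets $Y(c,d)$ with probability at least $1/(2t^4)$.
\end{Lemma}

\begin{proof}
Subdivide every edge of $K_t$ twice. Assign independent random points to the vertices of the resulting graph, and independent sets $Y(a,b)$ to its edges. There are fewer than $2t^4$ pairs of nonincident edges. So if the assertion fails, there is an outcome in which nonincident edges receive disjoint sets. For each original vertex, take the union of the sets on its incident edges. These $t$ unions are connected and disjoint. The sets on the middle edges are pairwise disjoint, and each meets just the two corresponding unions. This gives a $K_t$ minor.
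\end{proof}

We need the vertex version of the Leighton--Rao theorem \cite{LR}, see also \cite{Ma}. Here $\Gamma[X]^+$ denotes the set $X$ together with all its neighbors.

\begin{Lemma}\label{flow}
Let $\Gamma$ be a graph on $n\geq2$ vertices, and let $0<\alpha\leq1$. Assume that $|\Gamma[X]^+|\geq(1+\alpha)|X|$ whenever $|X|\leq n/2$. Then each pair of vertices can be assigned a random path joining them so that, for a uniformly random pair, every vertex is on the path with probability $O(\log n/(\alpha n))$.
\end{Lemma}

A fractional Helly theorem for triples was obtained in \cite[Section~5]{HKL} by passing from triples to longer intersecting tuples, see also \cite{GHP}. To get polynomial bounds, we repeatedly double the length of the tuples.

\begin{Lemma}\label{finite}
Let $(Y_\omega)_{\omega\in\Omega}$ be closed sets, where $|\Omega|=m\geq2$. If a fraction $\delta>0$ of the triples in $\Omega^3$ have a common vertex, then some vertex lies in at least $\delta m/(t\log m)^{O(1)}$ of the sets.
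\end{Lemma}

\begin{proof}
Call a tuple \emph{intersecting} if the corresponding sets have a common vertex. For a symmetric set $R\subseteq\Omega^j$, let $\partial R$ be the set of tuples obtained from its members by deleting a coordinate. Put
\[
\Delta_j(\Omega)=\max_R\frac{|R|}{m|\partial R|},
\]
where $R$ runs over the nonempty symmetric sets of intersecting $j$-tuples. Clearly $\Delta_3(\Omega)\geq\delta$.

Suppose that $R$ maximizes $|R|/|\partial R|^{1+\eta}$ for some $\eta\geq0$. Write $L=\partial R$ and $\rho=|R|/|L|$. Then each $\lambda\in L$ has at least $\rho/j$ extensions $(\lambda,\omega)\in R$. Otherwise, let $O$ be the set of permutations of $\lambda$, and delete all members of $R$ with a subtuple in $O$. We lose fewer than $\rho|O|$ members of $R$ and at least $|O|$ members of $L$, contrary to maximality. By symmetry, shorter subtuples also have at least $\rho/j$ extensions by one coordinate. Therefore
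\begin{equation}\label{robust}
|\partial L|\leq j|L|/\rho\qquad\text{and}\qquad|R|\geq(\rho/j)^j.
\end{equation}

We claim that, for $j\in\{3,4\}$,
\begin{equation}\label{step}
\Delta_{2j-2}(\Omega)\geq\Delta_j(\Omega)/(t\log m)^{O(1)}.
\end{equation}
Choose $R$ as above with $\eta=1/(3\log m)$. Since $m^{3\eta}=2$, we have $\rho\geq m\Delta_j(\Omega)/2$. For $\lambda\in L$, let $Z_\lambda$ be the intersection of the corresponding closed sets. Let $\Gamma$ be the intersection graph of the connected sets $Z_\lambda$.

Let $X\subseteq L$ be symmetric, and put $x=|X|/|L|$ and $y=|\Gamma[X]^+|/|L|$. If a member of $R$ has a subtuple in $X$, then all its subtuples of length $j-1$ are in $\Gamma[X]^+$. Otherwise they are all in $L\setminus X$. Maximality, applied to these two parts of $R$, gives
\[
1\leq y^{1+\eta}+(1-x)^{1+\eta}\leq y^{1+\eta}+1-x.
\]
Hence $y\geq x^{1/(1+\eta)}$. This also holds for nonsymmetric $X$, since symmetrizing $X$ does not change $\Gamma[X]^+$. In particular, $y\geq(1+\eta/3)x$ for $x\leq1/2$.

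Let $\theta$ be the fraction of pairs in $L^2$ with $Z_\lambda\cap Z_{\lambda'}\neq\emptyset$. If $|L|=1$, then $\theta=1$. Otherwise, Lemma~\ref{flow} gives random paths that use each vertex of $\Gamma$ with probability $O(\log^2m/|L|)$. Apply Lemma~\ref{cross} to the unions of the sets $Z_\lambda$ along these paths. Two independent unions meet with probability $O(\theta\log^4m)$, so $\theta\geq(t\log m)^{-O(1)}$.

Let $R'$ consist of all permutations of the intersecting tuples $(\lambda,\lambda')\in L^2$. Then $|R'|\geq\theta|L|^2$, while \eqref{robust} yields
\[
|\partial R'|\leq5!\,|\partial L|\,|L|\leq480|L|^2/\rho.
\]
This proves \eqref{step}.

Now index the closed sets $Y_\omega\cap Y_{\omega'}$ by $\Omega^2$. An optimal set for $\Delta_6(\Omega)$ is also a symmetric set of intersecting triples from $\Omega^2$. So \eqref{robust} gives $\Delta_3(\Omega^2)\geq\Delta_6(\Omega)^2/6$. Put $\Omega_i=\Omega^{2^i}$. Using \eqref{step} twice, we find
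\[
\Delta_3(\Omega_{i+1})\geq\Delta_3(\Omega_i)^2/(2^it\log m)^{O(1)}.
\]
As $\sum_i(i+1)2^{-i}$ converges, it follows that $\Delta_3(\Omega_i)^{1/2^i}\geq\delta/(t\log m)^{O(1)}$, uniformly in $i$.

Finally, suppose that each vertex lies in at most $\beta m$ of the original sets. Then the fraction of intersecting triples from $\Omega_i$ is at most $|V|\beta^{3\cdot2^i}$. By \eqref{robust}, it is at least $(\Delta_3(\Omega_i)/3)^3$. Taking roots and letting $i\to\infty$ completes the proof.
\end{proof}

We remove the dependence on $m$ with a crude form of Kalai's upper bound theorem \cite{Ka}, which follows directly from Castelnuovo--Mumford regularity.

\begin{Lemma}\label{helly}
Let $Y$ be a random closed set. If three independent copies of $Y$ have a common vertex with probability at least $\delta>0$, then some vertex belongs to $Y$ with probability at least $(\delta/s)^{O(1)}$.
\end{Lemma}

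\begin{proof}
Let $d=\gamma(G)+1$, and take $m$ independent copies of $Y$. With probability at least $\delta/2$, a fraction at least $\delta/2$ of their ordered triples intersect. For a suitable $m=(s/\delta)^{O(1)}$, Lemma~\ref{finite} then gives $2d$ copies with a common vertex. Thus the probability $q$ that $2d$ independent copies intersect satisfies $q\geq\delta m^{-2d}/2$.

Let $\beta=\max_v\Pr(v\in Y)$. It suffices to prove
\begin{equation}\label{kalai}
q\leq(2d)!\,(d+1)\beta^d.
\end{equation}
By continuity, we may assume that $Y$ is uniform on a list of $n$ closed sets, with $n$ arbitrarily large. Let $R$ be the Stanley--Reisner ring of the nerve of this list, over an infinite field of characteristic $2$. Its Krull dimension is $\beta n$. No induced subcomplex of the nerve has homology above dimension $\gamma(G)$, so $R$ has regularity at most $d$ by Hochster's formula \cite[Corollary~5.12]{MS}.

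Factoring out a general linear form does not increase regularity \cite[Proposition~20.20]{E}. Hence $R$ is generated in degrees at most $d$ as a module over the algebra generated by $\beta n$ general linear forms. Consequently
\[
\dim R_{2d}\leq\sum_{i=0}^dn^i(\beta n)^{2d-i}\leq(d+1)\beta^dn^{2d}.
\]
On the other hand, the nerve has $(q-o(1))n^{2d}/(2d)!$ faces with $2d$ elements. This proves \eqref{kalai}.
\end{proof}

A sequence of sets is \emph{half-integral} if no vertex belongs to three of its terms. Repeated terms are allowed. The following theorem is deduced by the method of Alon and Kleitman \cite{AK}, see also \cite{AKMM}.

\begin{Theorem}\label{packing}
Let $\Phi$ be a family of nonempty closed sets, and let $m\geq3$. Then either $\Phi$ contains a half-integral sequence of length $m$, or some set of $(sm)^{O(1)}$ vertices meets every member of $\Phi$.
\end{Theorem}

\begin{proof}
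We first show that, for every probability measure $\mu$ on $V$, some vertex lies in the closure of four independent $\mu$-random vertices with probability at least $\beta=s^{-O(1)}$. Put $\delta=1/(2t^4)$, and take four independent quadruples $(a_i,b_i,c_i,d_i)$ with law $\mu^4$. By Lemma~\ref{cross}, with probability at least $\delta^4$ all four sets $\cl(a_i,b_i)\cap\cl(c_i,d_i)$ are nonempty. In this event, let $x_i$ be the first vertex of the $i$th set in a fixed order on $V$. Conditionally, the $x_i$ are independent and identically distributed. So $\cl(x_1,x_2)$ meets $\cl(x_3,x_4)$ with probability at least $\delta$. A common vertex belongs to each of
\[
\cl(a_1,b_1,a_2,b_2),\qquad\cl(c_1,d_1,c_2,d_2),\qquad\cl(a_3,b_3,a_4,b_4).
\]
Thus these three independent closed sets intersect with probability at least $\delta^5$, and Lemma~\ref{helly} gives the required vertex.

Now assume that $\Phi$ has no half-integral sequence of length $m$. For any distribution on $\Phi$, three independent members then intersect with probability at least $m^{-3}$. By Lemma~\ref{helly} and the minimax theorem, there is a probability measure $\mu$ on $V$ with $\mu(Y)\geq\varepsilon=(sm)^{-O(1)}$ for all $Y\in\Phi$.

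Start with $S=\emptyset$. As long as some $Y\in\Phi$ misses $S$, apply the first paragraph to $\mu$ conditioned on $Y$, and add the resulting vertex to $S$. The closure of a quadruple from $Y$ is contained in $Y$, so it previously missed $S$. Hence the $\mu^4$-measure of the quadruples whose closure meets $S$ grows by at least $\beta\varepsilon^4$. The process stops after at most $1/(\beta\varepsilon^4)$ steps.
\end{proof}

\section{Upper bounds for the homological dimension of minor-free graphs}\label{secmain}

In this section we bound $\ind\DD$ and derive our main results. We begin by recalling the structure theorem.

A graph is \emph{$k$-near embedded} in a closed surface $\Sigma$ if, after deleting a set of at most $k$ \emph{apex} vertices, it is the union of a graph $H$ embedded in $\Sigma$ and at most $k$ pairwise disjoint graphs, called \emph{vortices}, as follows. The vortices correspond to disjoint closed discs in $\Sigma$. Each disc meets $H$ only in vertices on its boundary, and these are exactly the vertices that its vortex shares with $H$. Each vortex has a path decomposition of width at most $k$, indexed by these boundary vertices in their order around the disc, and each boundary vertex belongs to its own bag.

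\begin{Theorem}[{\cite[Theorem~1.1]{GSW}}]\label{structure}
There is $k=t^{O(1)}$ such that every $K_t$-minor-free graph is obtained by clique-sums, with edge deletions allowed, from graphs that are $k$-near embedded in surfaces in which $K_t$ does not embed.
\end{Theorem}

These surfaces have Euler genus at most $t^2$. We also use the following two facts.

\begin{Lemma}[{\cite{JW, Ko}}]\label{sparse}
A graph that is $k$-near embedded in a surface of Euler genus $g$ has no complete minor of order greater than $(k+g+2)^{O(1)}$. Consequently, each of its nonempty simple minors has a vertex of degree at most $(k+g+2)^{O(1)}$.
\end{Lemma}

\begin{Lemma}[{\cite[Theorem~1.2]{Pr}}]\label{arcs}
On a punctured surface of Euler characteristic $\chi<0$, a family of essential simple arcs between punctures that pairwise meet at most once contains $O(\chi^2)$ homotopy classes.
\end{Lemma}

Lemma~\ref{arcs} is proved in \cite{Pr} for orientable surfaces. The other case follows by choosing one lift of each arc to the orientable double cover.

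Theorem~\ref{structure} gives a tree-decomposition $(T,(V_\tau))$ of $G$ and near embedded graphs $G_\tau$ on the sets $V_\tau$. Each $G_\tau$ contains $G[V_\tau]$, and its intersections with neighboring parts are cliques. Hence, for every closed set $Y$, the \emph{trace} $Y\cap V_\tau$ is empty or connected in $G_\tau$.

For the next four lemmas we fix a node $\tau$, with apex set $A_0$ and embedded graph $H\subseteq\Sigma$. List the boundary vertices of all the discs as $u_1,\ldots,u_n$, one vortex after another, and let $W_i$ be the bag indexed by $u_i$. We add edges to the vortices so that every $W_i$ is a clique. The elements of $\bigcup W_i$ are the \emph{vortex vertices}, and the \emph{indices} of such a vertex $v$ are the $i$ with $v\in W_i$. They form an interval.

\begin{Lemma}\label{forest}
Let $Y_1,\ldots,Y_m$ be a half-integral sequence of nonempty traces. Then $G_\tau$ contains a forest with vertex set $\bigcup Y_i$ and at most $m^2$ trees, such that each tree meets at most two of the $Y_i$, and meets each of these in a subtree.
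\end{Lemma}

\begin{proof}
The nonempty sets $Y_i\cap Y_j$, for $i<j$, are connected and pairwise disjoint. Take a spanning tree of each of them, and of each $Y_i$ that meets no other term. Every remaining vertex lies in a unique $Y_i$. Add these vertices one at a time, each by an edge to an already covered vertex of its own $Y_i$.
\end{proof}

We first deal with the vortices. Let $M\subseteq[n]$ contain the first and the last index of each vortex, and put $W_M=\bigcup_{i\in M}W_i$. The maximal intervals of $[n]\setminus M$ are called \emph{segments}. A vortex vertex outside $W_M$ has all its indices in one segment, and we say that it lies in this segment. Set $K=7^7+1$.

\begin{Lemma}\label{vortex}
Assume $|M|\leq2k+2K$. Then some set of $s^{O(1)}$ vertices meets every closed set that avoids $A_0\cup W_M$ and contains vortex vertices in at least $K$ segments.
\end{Lemma}

\begin{proof}
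By Theorem~\ref{packing}, it is enough to exclude a half-integral sequence of such sets of length $m=s^C$, where $C$ is a sufficiently large absolute constant. Suppose that one exists, and let $Y_1,\ldots,Y_m$ be the traces. We pass to a subsequence three times. At each stage, the length can be kept above any prescribed power of $s$ by increasing $C$.

Contract the trees given by Lemma~\ref{forest}. By Lemma~\ref{sparse}, the resulting minor has at most $t^{O(1)}m^2$ cliques with at most three vertices. Three terms that meet a common bag $W_i$ all meet the trees of one such clique, and these trees meet at most six terms. So only $t^{O(1)}m^2$ triples of terms meet a common bag. A random subsequence of length $m'$ contains on average at most $t^{O(1)}m'^3/m$ of these triples. We may therefore assume that
\begin{equation}\label{two}
\text{each bag $W_i$ meets at most two terms.}
\end{equation}

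We now return to $G_\tau-A_0$ and perform different contractions, inside $\Sigma$. Consider a nonempty intersection $Z=Y_i\cap Y_j$, where $i\neq j$. If $Z$ has no vortex vertex, it is connected in $H$, and we contract a spanning tree of it. Otherwise, as $Z$ is connected, every component of $H[Z\cap V(H)]$ contains a boundary vertex. In that case we take a spanning forest of this graph with exactly one boundary vertex in each tree, and contract each tree onto that vertex. We delete loops and keep our notation. The discs, the bags and \eqref{two} are unaffected. Now two terms share either a single non-vortex vertex and nothing else, or only vortex vertices.

In each $Y_i$ choose vortex vertices $y_{i1},\ldots,y_{iK}$ in distinct segments, and a minimal tree $T_i$ containing them. The tree has fewer than $K$ vertices of degree at least three, and each of them lies in at most one other term. Keeping a fraction $1/(2K+1)$ of the terms, we may assume that none of these vertices lies in another term.

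For $a<b$, the path in $T_i$ from $y_{ia}$ to $y_{ib}$ has a subpath $\rho_i^{ab}$ in $H$ that joins boundary vertices in two distinct segments and has no inner vortex vertex. Indeed, a vortex edge cannot join different segments. If the two segments are $I$ and $J$, collapse the arcs of the disc boundaries spanned by $I$ and $J$ to two points. Puncture the surface at these two points and at an interior point of each disc. Then $\rho_i^{ab}$ becomes an essential simple arc on a surface with $0<-\chi\leq t^{O(1)}$. Its \emph{type} consists of $\{I,J\}$ and its homotopy class.

For fixed $a,b,I,J$, distinct arcs $\rho_i^{ab}$ meet at most once. By Lemma~\ref{arcs}, only $t^{O(1)}$ types occur for each pair $(a,b)$. Since $K$ is a constant, there are seven terms, say $Y_1,\ldots,Y_7$, whose types agree for every $(a,b)$.

Delete from each $T_i$, for $i\leq7$, the non-vortex vertices shared with the other six terms. These are at most six vertices of degree at most two, so at most seven components remain. As $K>7^7$, there are $a<b$ such that $y_{ia}$ and $y_{ib}$ are in the same component for all seven values of $i$. Put $\rho_i=\rho_i^{ab}$. These paths have the same type, with segments $I$ and $J$ say. No inner vertex of $\rho_i$ belongs to any of the other six terms.

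By \eqref{two}, the seven ends in $I$ are not all equal. Renumber so that $\rho_1$ and $\rho_2$ have the first and the last of them. Again by \eqref{two}, at most six terms meet the four bags indexed by the ends of $\rho_1$ and $\rho_2$. Say that $Y_3$ avoids these bags. Then $Y_3$ misses $\rho_1\cup\rho_2$, and the end of $\rho_3$ in $I$ is strictly between those of $\rho_1$ and $\rho_2$.

Let $z$ be the mod $2$ cycle formed by $\rho_1$, $\rho_2$ and the two boundary arcs between their ends in $I$ and in $J$. As the types agree, $z$ is null-homologous in $\Sigma$ minus the chosen interior points of the discs. So it bounds a union $U$ of regions that avoids the interiors of all the discs. Color a non-vortex vertex of $Y_3$ red if it lies in $U$. Color a vortex vertex of $Y_3$ red if its indices are strictly between the ends of $\rho_1$ and $\rho_2$, either in $I$ or in $J$. This is well defined because $Y_3$ avoids the four bags. Color all other vertices of $Y_3$ blue.

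The ends of a vortex edge in $Y_3$ have the same color, since they share an index. The interior of an edge of $H$ in $Y_3$ avoids $z$, so it is either inside or outside $U$. At a boundary vertex of $Y_3$, the side facing away from the disc is in $U$ exactly when that vertex is red. Hence such an edge also has ends of the same color. As $Y_3$ is connected, it is monochromatic. But the end of $\rho_3$ in $I$ is red, and a vertex of $Y_3$ in a third segment is blue, a contradiction.
\end{proof}

We turn to the \emph{surface sets}, by which we mean the closed sets whose trace is nonempty and contains neither apex nor vortex vertices. The trace of a surface set $Y$ induces a connected subgraph $H_Y$ of $H$. Let $\Sigma^\circ$ be obtained from $\Sigma$ by removing a small open disc whose closure avoids $H$. Triangulate $\Sigma^\circ$ with $H$ as a subcomplex.

Take the regular neighborhood of $H_Y$ in the second barycentric subdivision, and add all complementary components that are discs. Denote the resulting subsurface by $F(Y)$. It is a disc, or none of its boundary curves bounds a disc. In either case it is $\pi_1$-injective, so
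\[
c(Y)=1-\chi(F(Y))
\]
is the rank of the image of $\pi_1(H_Y)$ in $\pi_1(\Sigma^\circ)$. Also, $Y\subseteq Y'$ implies $F(Y)\subseteq F(Y')$.

\begin{Lemma}\label{complex}
Some set of $s^{O(1)}$ vertices meets every surface set $Y$ with $c(Y)>12t$.
\end{Lemma}

\begin{proof}
Let $Y_1,\ldots,Y_t$ be a half-integral sequence of surface sets. In $\bigcup H_{Y_i}$, contract the trees given by Lemma~\ref{forest}. We obtain a multigraph in $\Sigma^\circ$ with at most $t^2$ vertices, each belonging to at most two terms. The ranks $c(Y_i)$ are preserved.

Discard the null-homotopic loops, and group the other edges into homotopy classes relative to their ends. Then $c(Y_i)$ is at most the number of classes used by $Y_i$, and each class is used by at most two terms. Representatives of the classes are disjoint, pairwise nonisotopic essential arcs on $\Sigma$ punctured at the vertices and in the removed disc. By Euler's formula, there are at most $3(t^2+t^2)$ of them. Thus $\sum_ic(Y_i)\leq12t^2$, and some term has $c(Y_i)\leq12t$. Now apply Theorem~\ref{packing} with $m=t$.
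\end{proof}

\begin{Lemma}\label{simple}
Let $\QQ\subseteq\DD$ consist of the pairs $(A,B)$ of surface sets with $c(A),c(B)\leq12t$. Then $\ind\QQ=O(t)$.
\end{Lemma}

\begin{proof}
First consider the pairs for which one of $H_A,H_B$ separates the other from $\partial\Sigma^\circ$. Only one of the two can do so, and it continues to do so in every larger pair. By Lemma~\ref{basic}(b), these pairs have index at most $1$. In each remaining pair, neither graph lies in a complementary disc of the other, so $F(A)\cap F(B)=\emptyset$. The remaining pairs for which both subsurfaces are discs have index at most $4$, by Lemma~\ref{basic}(c) and an embedding of $\Sigma^\circ$ in $\RR^4$.

To treat the rest, put $\kappa(Y)=g(F(Y))-\chi(F(Y))$, where $g$ denotes Euler genus. Then $-1\leq\kappa(Y)\leq2c(Y)-1$. Let $Y\subseteq Y'$, and shrink $F(Y)$ slightly so that it lies in the interior of $F(Y')$. No component of the closure of $F(Y')\setminus F(Y)$ is a disc. Hence neither $-\chi$ nor $g$ decreases from $F(Y)$ to $F(Y')$. If $\kappa(Y)=\kappa(Y')$, all these components are annuli or M\"obius bands. A M\"obius band, or an annulus attached along both ends, would increase $g$. So they are all collars, and $F(Y)$ is isotopic to $F(Y')$.

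Divide the rest of $\QQ$ into at most $48t$ subposets according to the value of $\kappa(A)+\kappa(B)$. On a component of one of them, the isotopy classes of $F(A)$ and $F(B)$ are constant. By Lemma~\ref{basic}(a) and (b), it is enough to show that no component contains both $p$ and $p^*$.

Suppose that one does. For every pair in this component, $F(A)$ and $F(B)$ are disjoint, isotopic, and not discs. Every loop in $F(A)$ can be homotoped off $F(A)$, and so it is homotopic within $F(A)$ into its boundary. This forces $F(A)$, and likewise $F(B)$, to be an annulus. Their cores are disjoint isotopic essential two-sided curves, so they cobound an annulus \cite{Ep}. This annulus is unique, because $\Sigma^\circ$ is not closed. The cores are nonseparating, since otherwise one of $H_A,H_B$ would separate the other from $\partial\Sigma^\circ$.

Coorient the core of $F(A)$ towards this annulus. Its dual class $\xi(A,B)$ is a nonzero element of the torsion-free group $H^1(\Sigma^\circ;\ZZ)$. This class is the same for comparable pairs, and hence is constant on the component. But $\xi(B,A)=-\xi(A,B)$, a contradiction.
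\end{proof}

We are now in a position to prove the main theorem.

\begin{Theorem}\label{main}
There is an absolute constant $C$ such that, for every $t\geq5$ and every $K_t$-minor-free graph $G$,
\[
\gamma(G)\leq Ct\log^6t.
\]
\end{Theorem}

\begin{proof}
Joining the components of $G$ by bridges creates no $K_t$ minor and does not decrease $\gamma$. So we may assume that we are in the setting of Section~\ref{secindex}, with $\gamma(G)\geq1$ and $\widetilde H_{\gamma(G)}(N(\FF))\neq0$. Put $b=t\log^6s$. By Theorem~\ref{local},
\begin{equation}\label{small}
\ind\DD(S)=O(b)\quad\text{whenever }|S|\leq s^{O(1)}.
\end{equation}

For a nonempty closed set $Y$, the nodes $\tau$ with $Y\cap V_\tau\neq\emptyset$ span a subtree $T_Y$ of $T$. As $T$ embeds in the plane, the pairs with $T_A\cap T_B=\emptyset$ have index at most $2$, by Lemma~\ref{basic}(c). On the other pairs, $T_A\cap T_B$ is an invariant carrier. Hence Lemma~\ref{basic}(a) and (d) give
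\begin{equation}\label{tree}
\ind\DD\leq2+2\max_\tau\ind\DD_\tau,
\end{equation}
where $\DD_\tau$ consists of the pairs in which both sets meet $V_\tau$.

Fix $\tau$. The pairs in $\DD_\tau$ that meet $A_0$ have index $O(b)$ by \eqref{small}. The pairs of surface sets have index $O(b)$ by Lemmas~\ref{complex} and~\ref{simple}, together with \eqref{small}. It remains to consider the poset $\QQ$ of the pairs $p=(A,B)\in\DD_\tau$ that avoid $A_0$ and for which
\[
J(p)=\{j\in[n]:W_j\cap(A\cup B)\neq\emptyset\}
\]
is nonempty. Subdivide $[1,n]^{2K}$ into unit cubes, and define
\[
E(p)=\{x:\text{for each }i<2K\text{ there is }j\in J(p)\text{ with }x_i\leq j\leq x_{i+1}\}.
\]
This is a union of boxes with integer corners, and so it is a subcomplex. It is contractible: move $x_1$ linearly to $\min J(p)$, then do the same with $x_2$, and so on. Thus $E$ is a carrier with $E(p)=E(p^*)$.

Let $x$ be an integer point. Let $M$ consist of its coordinates and of the first and last indices of the vortices. Let $S_x$ be the union of $W_M$ and the set given by Lemma~\ref{vortex}, so that $|S_x|\leq s^{O(1)}$. Suppose that $x\in E(p)$ and that $A\cup B$ avoids $W_M$. Then $J(p)$ has an element strictly between $x_i$ and $x_{i+1}$ for each $i<2K$. So $A\cup B$ has vortex vertices in $2K-1$ segments, and one of $A,B$ has vortex vertices in $K$ segments. This shows that $\QQ_x\subseteq\DD(S_x)$. By Lemma~\ref{basic}(d) and \eqref{small}, we get $\ind\QQ=O(b)$, since $K$ is an absolute constant.

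Therefore $\ind\DD_\tau=O(b)$ for every $\tau$. Theorem~\ref{nerve} and \eqref{tree} now yield
\[
\gamma(G)\leq\ind\DD=O\bigl(t\log^6(t+\gamma(G)+1)\bigr).
\]
Since $\log^6x=O(\sqrt x)$, this first gives $\gamma(G)=O(t^2)$. Substituting that bound into the right side proves the theorem.
\end{proof}

Theorem~\ref{main} gives Conjecture~\ref{conj} up to a polylogarithmic factor.

\begin{Corollary}\label{minor}
There is an absolute constant $c>0$ such that every graph $G$ with $\gamma(G)\geq d\geq2$ has a complete minor of order at least $cd/\log^6d$.
\end{Corollary}

Every subfamily of a connected cover is a connected cover, and vanishing of homology over $\ZZ_2$ implies vanishing over $\mathbb Q$. So the topological colorful Helly theorem of Kalai and Meshulam \cite{KM} yields the following. For $t=5$, four classes suffice by \cite[Corollary~5.4]{HKL}.

\begin{Corollary}
For every $t\geq5$ there is $q=O(t\log^6t)$ with the following property. Let a connected cover in a $K_t$-minor-free graph be partitioned into $q$ nonempty classes. If every choice of one member from each class has a common vertex, then all members of some class have a common vertex.
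\end{Corollary}

There is also an algebraic consequence. Let $I$ be a monomial ideal, and let $G$ be a graph on its minimal monomial generators. We say that $G$ \emph{presents} $I$ if the binomial syzygies attached to the edges of $G$ generate the first syzygy module of $I$. Equivalently, for every monomial $w\in I$, the generators dividing $w$ induce a connected subgraph of $G$.

\begin{Corollary}
Let $I$ be a monomial ideal in a polynomial ring over a field of characteristic $0$ or $2$. If $I$ is presented by a $K_t$-minor-free graph, where $t\geq5$, then $\pd I=O(t\log^6t)$.
\end{Corollary}

\begin{proof}
Fix a monomial $w\in I$. For each variable $x$ dividing $w$, let $Y_x$ be the set of generators dividing $w/x$. The nonempty sets $Y_x$ form a connected cover in the presenting graph $G$. Its nerve is the upper Koszul complex of $I$ in degree $w$. By \cite[Theorem~1.34]{MS}, the Betti number $\beta_{i,w}(I)$ is the dimension of the $(i-1)$st reduced homology of this nerve over the ground field. Hence $\pd I\leq\gamma(G)+1$, and Theorem~\ref{main} applies.
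\end{proof}

Since $\gamma(K_{t-1})=t-3$, the exponent of $t$ in Theorem~\ref{main} cannot be lowered. All the logarithmic loss arises in Theorem~\ref{local}, which uses the excluded minor only through Lemma~\ref{radon}. This leads to the question of whether $\ind\DD(S)=O(t)$ holds whenever $|S|$ is bounded by a fixed power of $t$. A positive answer would give Conjecture~\ref{conj} up to a constant factor.

\end{document}
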